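# Object Allocation Over a Social Network: A Complexity Dichotomy for Reachable Object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gourvès, Lesca, and Wilczynski introduced a housing market in which neighbors in a social network may swap objects when both gain. Its basic question, Reachable Object, asks whether a given agent can obtain a given object. The complexity of this question has so far been determined one class of networks at a time.

We determine it for every class closed under topological minors, and hence for every minor-closed class. We exhibit nine families of graphs such that the problem is NP-complete if the class contains one of them, and solvable in polynomial time otherwise. In particular, the problem is NP-complete on trees with three leaves and on caterpillars of maximum degree three. On a path with one chord, it is tractable if the chord spans two edges and NP-complete if it spans three. We also show that the tractable classes of this model and of the network-of-objects model of Li, Plaxton, and Sinha are incomparable, unless P = NP.

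## 1 Introduction

In the housing market of Shapley and Scarf [12], each agent owns one indivisible object and ranks all of the objects. The top trading cycles algorithm finds an efficient reallocation, but it needs a coordinator who can arrange long cycles of trades. Without a coordinator, the market evolves through bilateral trades between agents who know each other.

Gourvès et al. [5] model this process by placing the agents on the vertices of a graph and letting neighbors swap when both gain. They solved Reachable Object on stars, proved it NP-complete on trees, and left paths open. Huang and Xiao [6] and Bentert et al. [3] independently solved paths by reductions to 2-SAT. Cycles are also tractable (see [2, 10]). The problem is NP-complete on cliques and on generalized caterpillars, whose hairs may have more than one edge [3].

Li, Plaxton, and Sinha [9] call this the *object-moving* model. They introduced an *agent-moving* model, in which the network joins the objects instead of the agents. For stars, paths, generalized stars, trees, and cliques, they showed that the known classifications carry over to their model.

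Behind all of these results is the question of which networks make the swap dynamics tractable. The known cases leave a wide gap. To our knowledge, the complexity of Reachable Object was open even for caterpillars, for trees with three leaves, and for a path with one added edge.

**Our Results.** Let $\mathcal C$ be any class of graphs closed under topological minors. Our main result (Theorem 7.3) is that Reachable Object on $\mathcal C$, in the object-moving model, is NP-complete if $\mathcal C$ contains one of the nine families in Table 1, and is solvable in polynomial time otherwise.

| Family | Member with parameter $t$ | Section |
|---|---|---|
| Broom | a vertex with $t$ pendant leaves and one tail | 4 |
| Comb | a path on $t$ vertices, each with a pendant leaf | 4 |
| Tripod | a vertex with three tails | 4 |
| Square | a 4-cycle with tails at two adjacent vertices | 5 |
| Diamond | a 4-cycle with tails at two opposite vertices | 5 |
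| Bowtie | two triangles sharing a vertex, with a tail at a degree-two vertex of each | 5 |
| Dumbbell | two disjoint triangles joined by an edge, with a tail at a degree-two vertex of each | 5 |
| Spider | a vertex with $t$ pendant paths of two edges | 6 |
| Biclique | $K_{2,t}$ | 6 |

*Table 1: The nine hard families. A tail is a pendant path with $t$ edges.*

The proof has three parts. The first is an algorithm for a path or cycle that may carry one triangle and a bounded number of attached vertices. We rearrange a solution into a bounded number of phases. After a bounded number of guesses, each object has at most two possible itineraries through these phases, and a 2-SAT formula decides whether the itineraries can be chosen consistently.

The second part proves hardness for the nine families. Seven of the reductions use a common path gadget that enforces pairwise exclusions between the objects entering and leaving it.

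The third part is structural. A connected graph that excludes a member of each family either has the form handled by our algorithm or has boundedly many non-leaf vertices.

We also separate the two models in both directions. In the agent-moving model, Reachable Object is tractable on tripods but NP-complete on a star with one subdivided edge. In the object-moving model the opposite holds.

**Related work.** Our algorithm builds on two ideas from [3, 6]: the preferences determine the edge on which two objects can meet, and the direction of an object can serve as a 2-SAT variable. Müller and Bentert [10] use 2-SAT to decide the reachability of an entire matching on a cycle. Saffidine and Wilczynski [11] study parameterized versions of Reachable Object, and Bentert et al. [3] classify it by the length of the preference lists. Preferences with ties are studied in [6, 7]. All preferences here are strict.

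**Organization of the paper.** Section 2 gives definitions, and Section 3 contains the main algorithm. Sections 4 to 6 contain the reductions. Section 7 proves the dichotomy, Section 8 treats the agent-moving model, and Section 9 lists open problems.

## 2 Preliminaries

An instance consists of a graph $G$ whose $n$ vertices are agents, a set of $n$ objects, a strict preference order for each agent, an initial perfect matching of agents to objects, a target agent, and a target object. Two adjacent agents may *swap* their objects if each prefers the object it receives. Reachable Object asks whether some sequence of swaps gives the target object to the target agent.

We write preference lists **from worst to best**, starting with the initial object. Unlisted objects are worse than the initial one. A set within a list stands for its elements in any order, unless an order is specified. An object *walks* along a path if it is swapped across each edge in turn. This shifts the other objects on the path one step back.

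**Observation 2.1.** No agent regains an object that it has given away. Hence each object follows a simple path, and Reachable Object is in NP. Two objects moving in the same direction along a path never swap on it, so they keep their order.

The *dependency order* of a swap sequence is the transitive closure of the relation "$s$ occurs before $s'$ and shares an agent with it." It is also generated by the pairs of consecutive swaps of a single object. Swaps on disjoint edges commute, which gives the following standard fact.

**Observation 2.2.** Every linear extension of the dependency order is a valid sequence with the same swaps and the same outcome. In particular, any downward-closed set of swaps can be performed first.

A graph $H$ is a *topological minor* of $G$ if some subgraph of $G$ is a subdivision of $H$.

A *track* is a path or cycle with at most one chord, which must join two vertices at distance two. A connected graph $G$ is a *$k$-decorated track* if it has an induced track $B$ such that at most $k$ vertices lie outside $B$ and each component of $G-V(B)$ has exactly one neighbor in $B$.

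**Observation 2.3.** On a $k$-decorated track, every sequence has at most $2k^2$ swaps on edges outside $B$.

Indeed, an object that enters a component of $G-V(B)$ cannot leave it. If the component has $h$ agents, then at most $2h$ objects ever visit it, so each of its agents swaps fewer than $2h$ times.

## 3 Reachability Over a Track

Throughout this section, $G$ contains a track $B$, and every sequence has at most $\kappa$ swaps outside $B$, where $\kappa\ge1$ is a constant.

Adding agents who like their own objects best does not change the problem. Using such agents, we close $B$ into a cycle if it is a path, and we add a triangle if it has no chord. Thus we may assume that $B$ consists of a triangle $u,v,w$ and a path $Q$ from $v$ to $u$ that avoids $w$ and the edge $uv$.

Number the vertices of $Q$ as $1,\dots,N$ from $v$ to $u$. A move on $B$ is *forward* if it goes from $d$ to $d+1$ on $Q$ or is one of $u\to v$, $u\to w$, $w\to v$. The opposite moves are *backward*.

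### 3.1 Sweeps

Color each object on a subpath $[i,j]$ of $Q$ forward or backward, so that the object $x$ at $i$ is forward and the object $z$ at $j$ is backward. A *sweep* is a swap sequence in which each forward object swaps once with each backward object that starts at a higher position, and nothing else happens.

After a sweep, the backward objects fill an interval $[i,c]$ and the forward objects fill $[c+1,j]$, both in their original order. We call $(i,j,c,x,z)$ the *label* of the sweep.

Suppose that a forward object ending at $e$ swaps with a backward object ending at $f$. At that moment they are preceded in $[i,j]$ by $e-c-1$ forward objects and $f-i$ backward objects. So they swap across the edge
$$(e+f-c-1,\ e+f-c).\tag{1}$$

**Lemma 3.1.** A sequence on a path whose dependency order has a unique maximal swap is a sweep.

*Proof.* Let the maximal swap move $x$ forward and $z$ backward, and let these objects start at $i<j$. Each object that starts between them swaps with one of them, and so has a direction.

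Let $y$ be forward and $y'$ backward, both starting in $[i,j]$, with $y$ lower. Then $y$ ends no lower than $x$, and $y'$ ends no higher than $z$. Hence $y$ and $y'$ swap. The earlier partners of $y$ and $y'$ started between them, so the set of all such swaps is downward closed. It contains the maximal swap and is therefore the whole sequence. ∎

**Lemma 3.2.** The position of an object after a sweep can be computed from the label, its starting position, and its direction.

*Proof.* Objects outside $[i,j]$ do not move. Let a backward object $y$ start at $s$ and end at $f$. By (1), it swaps with $x$ across $(f,f+1)$. Thus agent $f$ holds $x$ before $y$, while every agent in $[f+1,\min(s,c)]$ holds $y$ before $x$. So $f$ is the largest agent at most $\min(s,c)$ who prefers $y$ to $x$.

Symmetrically, a forward object starting at $s$ ends at the smallest agent at least $\max(s,c+1)$ who prefers it to $z$. ∎

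**Observation 3.3.** The permutation of the objects in $[i,j]$ produced by a sweep satisfies the following conditions.

1. Two objects that end on the same side of the edge $(c,c+1)$ keep their order.
2. If an object ending at $e>c$ starts below an object ending at $f\le c$, then their swap across the edge (1) benefits both agents.

Conversely, any permutation of these objects satisfying the two conditions is achieved by a swap sequence, obtained by sorting with adjacent transpositions.

### 3.2 Exchanges

Write $a_1=u,a_2,\dots$ for the vertices of $Q$ starting from $u$, and $b_1=v,b_2,\dots$ for its vertices starting from $v$. Let $1\le p\le N/2$.

An *exchange of size $p$* is a swap sequence organized into events $1,\dots,2p$. In event $2j-1$, the object at $a_j$ walks to $u$, who gives it away across a triangle edge. In event $2j$, the object at $b_j$ walks to $v$, who does the same. Some disjoint pairs of consecutive events are *merged*. A merged pair consists of its two walks followed by one swap across $uv$. An unmerged event ends in a swap with $w$.

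Let $\delta_s$ be true if events $s$ and $s+1$ are merged, and false otherwise. In particular, $\delta_s$ is false for $s\le0$ and for $s\ge2p$.

For $i<j$, the $i$th object received by $u$ in a triangle swap meets the object from $a_j$ across the edge $a_{j-i}a_{j-i+1}$. It ends at $a_{p+1-i}$. The same holds on the side of $v$. We therefore encode the starting and final positions of an object $y$ as follows:

- $\mathrm{in}(y)$ is $2j-1$, $2j$, or $0$ if $y$ starts at $a_j$, $b_j$, or $w$, respectively.
- $\mathrm{out}(y)$ is $2i-1$, $2i$, or $2p+1$ if $y$ ends at $a_{p+1-i}$, $b_{p+1-i}$, or $w$, respectively.

An object given to $w$ stays there until the next unmerged event. So, with $s=\mathrm{in}(y)$,
$$\mathrm{out}(y)=\begin{cases}s-1&\text{if }\delta_{s-1},\\ \min\{t\in\{s+1,s+3,\dots\}:\neg\delta_t\}&\text{otherwise.}\end{cases}\tag{2}$$

The *label* of an exchange consists of $p$, the objects that start at $a_p$ and $b_p$, and the object that ends at $w$.

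**Lemma 3.4.** The position of an object after an exchange can be computed from the label and its starting position.

*Proof.* Only the objects at $a_1,\dots,a_p,b_1,\dots,b_p,w$ can move, and the label names the one that ends at $w$. Let $y$ be any of the others. By (2), $\mathrm{in}(y)$ and $\mathrm{out}(y)$ have opposite parity, so we know on which side $y$ ends.

Suppose that $y$ ends at $b_d$, and let $z$ be the object that starts at $b_p$. Agent $b_d$ receives $y$ in return for $z$, while $b_1,\dots,b_{d-1}$ hold $y$ before $z$. So $d$ is the least index such that $b_d$ prefers $y$ to $z$. The other side is symmetric. ∎

**Observation 3.5.** A permutation of the objects at $a_1,\dots,a_p,b_1,\dots,b_p,w$ is achieved by an exchange if and only if there are truth values $\delta_1,\dots,\delta_{2p-1}$ satisfying the following conditions.

1. No two consecutive values are true, and (2) holds for every object.
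2. If $\mathrm{out}(y')<\mathrm{in}(y)$ and these numbers have equal parity, then swapping $y$ and $y'$ on the edge specified above benefits both agents.
3. If $\mathrm{out}(y')=\mathrm{in}(y)=s$, then the agent $u$ or $v$ who acts in event $s$ prefers $y'$ to $y$. If moreover $\mathrm{in}(y')<s<\mathrm{out}(y)$, then $w$ prefers $y$ to $y'$.

The inequalities in condition 3 say exactly that event $s$ is unmerged. For fixed $\mathrm{in}(y)$ and $\mathrm{out}(y)$, equation (2) is either unsatisfiable or a conjunction of literals in the variables $\delta_s$.

### 3.3 A Normal Form

Call a sequence on $B$ *tidy* if it satisfies two conditions. First, no object uses both triangle edges at $u$ or both triangle edges at $v$. Second, the swaps of $w$, if there are any, occur across $uw,wv,uw,wv,\dots,uw,wv$ in this order.

**Lemma 3.6.** A tidy sequence that uses a triangle edge can be rearranged as $P\,E\,P'$, where $P$ and $P'$ are sequences on $Q$ and $E$ is an exchange.

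*Proof.* In every prefix, the number of triangle swaps of $u$ exceeds that of $v$ by zero or one. At the end both numbers equal some $p$. Assign the $j$th triangle swap of $u$ to event $2j-1$, and that of $v$ to event $2j$. Then the events occur in order, and each swap across $uv$ covers two consecutive events.

An object received by $u$ or $v$ in a triangle swap takes part in no later triangle swap. To see this, suppose that it is received by $u$. By tidiness it can only continue along $Q$. A further triangle swap would have to occur at $v$, and the object would visit one of $u,v,w$ twice.

Call an object *fresh* if it started on $Q$ and has not yet used a triangle edge. Call it *departing* if it is fresh and will use one later. By the previous paragraph, the $2p$ objects that $u$ and $v$ give away in triangle swaps are distinct and are fresh until that moment. In particular, $2p\le N$.

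Let $P$ consist of the swaps on $Q$ between two fresh objects. Let $E$ consist of the triangle swaps and the swaps on $Q$ between a departing object and a non-fresh object.

The set $P$ is downward closed. Indeed, suppose that a fresh object passes a non-fresh object $y$, which entered $Q$ at $u$, say. Its later partners move in the direction of $y$ and are behind $y$. They entered after $y$, so they are not fresh.

The set $P\cup E$ is also downward closed. Every earlier swap of a departing object belongs to it, as does every swap of $w$. It remains to consider a non-fresh object $y$ that meets a departing object $x$. The previous swap of $y$ is either a triangle swap or a swap with an object $x'$ moving ahead of $x$ in the same direction. In the latter case $x'$ must leave $Q$ before $x$ does, so $x'$ is departing.

We may therefore perform $P$, then $E$, and then the remaining swaps, which lie on $Q$. Consider the $j$th object that $u$ gives away across a triangle edge. Its partners on $Q$ within $E$ are exactly the $j-1$ objects that $u$ received earlier across triangle edges, in their order of arrival. Hence it starts $E$ at $a_j$ and meets the $i$th of them across $a_{j-i}a_{j-i+1}$. The same holds at $v$. Thus $E$ consists precisely of the swaps of an exchange. ∎

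An object is *regular* in a sequence if it moves only on $B$, and either only forward or only backward. A *phase* is a sweep, an exchange, or a single swap.

**Lemma 3.7.** If the target is reachable, then it is reachable by a sequence of $O(\kappa)$ phases in which at most $2\kappa+2$ objects are irregular.

*Proof.* Take a sequence whose last swap delivers the target. At most $2\kappa$ objects use an edge outside $B$. Any other irregular object uses both triangle edges at $u$ or both at $v$. Its route is a simple path in $B$, so the route starts or ends at $w$. There are at most two such objects. The rearrangements below can only shorten routes, so they preserve the bound.

Mark the last swap, the swaps outside $B$, and the triangle swaps of irregular objects. This marks $O(\kappa)$ swaps. In each maximal unmarked run, $w$ alternates between its two edges. Mark the first swap of $w$ in the run if it is across $wv$, and the last if it is across $uw$. All unmarked runs are now tidy. By Lemma 3.6, we obtain a sequence
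$$P_1E_1P_2E_2\cdots P_rE_r,\qquad r=O(\kappa),$$
where each $P_i$ is a sequence on $Q$, each $E_i$ is an exchange or a single swap, and $E_r$ delivers the target.

For $i=1,\dots,r$, take the swaps of $P_i$ that are below no swap of $E_i$ in the dependency order, and postpone them to the start of $P_{i+1}$. For $i=r$, discard them. Every maximal swap of what remains of $P_i$ is then the last swap in $P_i$ of some agent involved in $E_i$.

We claim that there are at most two such maximal swaps. This is clear if $E_i$ is a single swap. Suppose that $E_i$ is an exchange of size $p$, and let $d<p$. The last swap of $a_d$ in $P_i$, if there is one, brings it an object that later leaves $Q$ at $u$. This object comes from $a_{d+1}$, so the swap is at or below the last swap of $a_{d+1}$. The same applies to $b_d$. Hence only the last swaps of $a_p$ and $b_p$ can be maximal.

Perform first the swaps of $P_i$ at or below one maximal swap, and then the rest. By Lemma 3.1, this expresses $P_i$ as at most two sweeps. ∎

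### 3.4 Object Reachability

**Theorem 3.8.** For every fixed $k$, Reachable Object on $k$-decorated tracks can be solved in polynomial time.

*Proof.* Find $B$ by trying every set of at most $k$ vertices to delete. By Observation 2.3, we may take $\kappa=2k^2+1$. Enumerate the following data for a solution of the form in Lemma 3.7:

- the type and label of every phase, where the label of a single swap is its edge;
- the irregular objects, and the direction of each of them in each sweep.

There are polynomially many choices. Fix one.

An *itinerary* of an object lists its positions between the phases. By Lemmas 3.2 and 3.4, we can compute, phase by phase, one candidate itinerary for each irregular object and two for each regular object, one per direction. Discard a candidate if a rule yields no position within the region of the phase. Discard candidates for the target object that do not end at the target agent. If some object has no candidate left, reject this choice.

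Introduce one Boolean variable per object to select its itinerary, and separate variables $\delta_s$ for each exchange. Require that:

- no two objects have the same position after any phase;
- each single swap benefits both agents;
- each sweep satisfies the conditions of Observation 3.3;
- each exchange satisfies the conditions of Observation 3.5.

These requirements are conjunctions of constraints on at most two variables, so they form a 2-SAT instance of polynomial size, which we solve [1]. A solution with the chosen data satisfies this instance. Conversely, a satisfying assignment specifies a perfect matching after each phase, and each of these matchings is reachable from the preceding one. ∎

## 4 NP-Completeness of Reachable Object on Brooms, Combs, and Tripods

The reductions in Sections 4 to 6 are from 3-SAT. The formula has $m$ clauses, each with three literals on distinct variables. Two occurrences of literals *clash* if they are complementary. Each reduction takes polynomial time and outputs a subgraph of a member of the family in question.

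### 4.1 The Arm Gadget

Let $X_1,\dots,X_K,Y_1,\dots,Y_K$ be disjoint nonempty sets of objects with $|X_j|\le2$. We call the $X_j$ *outgoing* and the $Y_j$ *incoming*. Some pairs $(y,x)\in Y_i\times X_j$ with $j\ge i+2$ are designated as *conflicts*, at most one for each $(i,j)$.

The *arm* for these data is a path of agents $1,2,\dots$ who initially hold the objects of $X_1,\dots,X_K$ in this order. Its only connection to the rest of the network is one edge at agent 1, called the *gate*. The incoming objects start outside the arm.

Let $Y_0,Y_{-1},\dots$ be additional names for the first, second, and subsequent two-element sets among $X_1,\dots,X_K$. If agent $d$ starts with an object of $X_j$, its list is
$$X_j,\ Y_{j-d+1},\ X_{j+1},\ Y_{j-d+2},\ \dots,\ X_K,\ Y_{K-d+1},$$
with its own object first. The first two sets coincide exactly when $d$ is the second holder of an object of $X_j$. In that case the set is listed once.

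For a conflict $(y,x)\in Y_i\times X_j$, the list of agent $j-i$ has $Y_i$ immediately before $X_j$. In this list, put $y$ last in $Y_i$ and $x$ first in $X_j$, and then transpose $y$ and $x$. This reverses only the comparison between these two objects. The list of agent 1 is never affected.

**Lemma 4.1.** Choose $x_j\in X_j$ and $y_j\in Y_j$ for all $j\ge1$, with no conflict among the chosen objects. Then for $j=1,\dots,K$ in turn, $x_j$ can walk to agent 1, who is willing to trade it for $y_j$ across the gate.

*Proof.* For $i\le0$, let $y_i$ be the unchosen member of $Y_i$. By induction on $j$, just before $x_j$ walks, each agent $d$ between it and the gate holds $y_{j-d}$. That agent receives $x_j$ and then $y_{j-d+1}$. Since $(y_{j-d},x_j)$ is not a conflict, these objects occur in increasing order on its list. The initial holder $d$ of $x_j$ receives $y_{j-d+1}$, which is also on its list. ∎

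**Lemma 4.2.** Suppose that a sequence has $r$ swaps across the gate, the $j$th sending $x_j$ out and bringing $y_j$ in. Then $x_j\in X_j$ for $j\le r$, and $y_j\in Y_j$ for $j<r$. Moreover, no pair $(y_i,x_j)$ with $i<j\le r$ is a conflict.

*Proof.* Objects that enter the arm cannot leave it, and objects that leave cannot return.

We first show that an object $z$ from a set later than $X_j$ can leave only after an object of $X_j$ has left. Let $s$ be the first agent who starts with an object of $X_j$, and call that object $x$. Since $z$ crosses the edge $(s,s+1)$, we may consider the first swap on this edge.

If $s$ no longer holds $x$, then $x$ has moved toward the gate. Otherwise $s+1$ receives $x$. This is possible only if $X_j=\{x,x'\}$, in which case the list of $s+1$ begins with $x',x$. Then the swap moves $x'$ toward the gate. In both cases an object of $X_j$ is moving toward the gate ahead of $z$, so it leaves first.

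The list of agent 1 is $X_1,Y_1,X_2,Y_2,\dots$, and this agent holds $x_1,y_1,x_2,y_2,\dots$ in order. Thus the $x_j$ belong to outgoing sets of strictly increasing index. No set is skipped, so $x_j\in X_j$, and then $y_j\in Y_j$ for $j<r$.

Finally, let $i<j$. After meeting $y_i$, the object $x_j$ meets exactly $y_{i+1},\dots,y_j$ on its way out, the last of them at the gate. So it is agent $j-i$ who gives up $y_i$ for $x_j$. This agent would refuse if the pair were a conflict. ∎

### 4.2 The Reduction

**Theorem 4.3.** Reachable Object is NP-complete on subgraphs of brooms, on subgraphs of combs, and on subgraphs of tripods.

*Proof.* We build a *main arm* with incoming sets $Y_j=\{y_j^1,y_j^2,y_j^3\}$. For $j\le m$, these objects represent the three literals of clause $j$. The later incoming objects represent nothing.

The sets $X_1,\dots,X_{m+1}$ are singletons. They are followed by one set $\{x,x'\}$ for each clashing pair $y,y'$, with conflicts $(y,x)$ and $(y',x')$. The last set $X_K$ contains only the target object. The target agent is the outer end of the gate.

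Suppose that the target is reached. By Lemma 4.2, one literal of each clause enters the arm. No two of these clash, since otherwise both objects of the corresponding set $\{x,x'\}$ would conflict with an object that entered. So the formula is satisfiable, whatever the rest of the network is.

Conversely, one true literal from each clause extends to a choice of all $x_j$ and $y_j$ without conflicts. By Lemma 4.1, it remains to build a network that can supply any $y_j\in Y_j$ in return for any $x_j\in X_j$, for $j=1,\dots,K$ in turn. The additional arms used below have no conflicts.

*Broom.* Attach the gate to an agent $c$ with list $X_0,Y_1,X_1,Y_2,X_2,\dots$, where $X_0$ contains only its initial object. Each $y\in Y_j$ starts at a leaf adjacent to $c$, with list $y,X_{j-1}$. Agent $c$ alternately trades with a leaf and with the arm.

*Comb.* Use a second arm with outgoing sets $\{y_j^1,y_j^2\}$ and incoming sets $X_j$, and let the two arms share their gate. Attach a leaf with list $y_j^3,y_j^1$ to the initial holder of $y_j^1$. In the lists of the second arm, insert $y_j^3$ immediately after $y_j^1$. To supply $y_j^3$, perform the swap with this leaf at the outset. From then on $y_j^3$ takes the role of $y_j^1$.

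*Tripod.* Attach the main arm and two arms $A,C$ to an agent $c$. Let $g_0,\dots,g_K$ be new objects, and let $X_0=\emptyset$.

- Arm $A$ has outgoing sets $\{y_j^1,y_j^2\}$ and incoming sets $X_{j-1}\cup\{g_{j-1}\}$.
- Arm $C$ has outgoing sets $\{y_j^3,g_j\}$ and incoming sets $X_j\cup\{y_j^1\}$.
- The list of $c$ is $g_0$, followed by $y_j^1,y_j^2,y_j^3,X_j,g_j$ for $j=1,\dots,K$.

To supply $y_j^1$ or $y_j^2$, agent $c$ takes it from $A$, trades it for $x_j$, and trades $x_j$ to $C$ for $g_j$. To supply $y_j^3$, it takes $y_j^1$ from $A$, trades this to $C$ for $y_j^3$, and trades $y_j^3$ for $x_j$. In both cases it ends with an object that $A$ accepts next. ∎

## 5 NP-Completeness of Reachable Object on Paths with Short Cycles

This section treats squares, diamonds, bowties, and dumbbells. The tails become two arms, attached at agents $u$ and $v$. The rest of the graph is the *core*. Let $D\in\{2,3,4\}$ be the number of core agents other than $u$ and $v$. The arms make binary choices, and the core forbids one combination of three such choices for each clause.

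### 5.1 Description of the Reduction

The intended sequence has $K$ *rounds*. In round $i$, agent $u$ takes an object of a set $R_i$ from its arm, and agent $v$ takes an object of a set $L_i$ from its arm. The object at $u$ then walks to $v$ along some route through the core.

By default, $R_i=\{r_i\}$ and $L_i=\{l_i\}$. Some of these sets will get a second object, $r_i'$ or $l_i'$. The $D$ inner agents start with objects $l_{1-D},\dots,l_0$, and we put $L_i=\{l_i\}$ for these indices too.

Each object of $L_i$ has a *delay*, which is $D$ by default. An object of $L_i$ with delay $d$ is meant to reach $u$ in round $i+d$. Let $O_j$ be the set of objects meant to reach $u$ in this way in round $j\ge1$. Let $O_0$ and $R_0$ contain only the initial objects of $u$ and $v$, respectively.

- The arm at $u$ has $X_i=R_i$ and $Y_i=O_{i-1}$. The list of $u$ is $O_0,R_1,O_1,R_2,O_2,\dots$.
- The arm at $v$ has $X_i=L_i$ and $Y_i=R_{i-1}$. The list of $v$ is $R_0,L_1,R_1,L_2,R_2,\dots$.

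An inner agent has *type I* if its list is its initial object followed by $R_1,L_1,R_2,L_2,\dots$. It has *type II* if its list is $O_1,R_1,O_2,R_2,\dots$.

We divide the rounds into *blocks* of twelve. Each clause gets a block, in which three primed objects, called *literal objects*, represent its literals. In the following descriptions of clause blocks, indices are counted from the start of the block.

**Square.** The core is the path $u,w_1,w_2,v$ together with the edge $uv$. The default route is this path. Agent $w_1$ has type II and holds $l_{-1}$. Agent $w_2$ has type I and holds $l_0$.

In a clause block, add $r_3'$ and $l_1',\dots,l_4'$. The delays of $l_1,\dots,l_4$ are $2,3,3,0$, and those of $l_1',\dots,l_4'$ are $3,3,0,2$. Thus
$$O_3=\{l_1,l_3'\},\quad O_4=\{l_4,l_1'\},\quad O_5=\{l_2,l_2'\},\quad O_6=\{l_3,l_4'\}.$$
In the list of $w_1$, move $r_3$ into the place of $O_5$, in the order $l_2,r_3,l_2'$. The literal objects are $r_3',l_2',l_3'$.

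**Diamond.** The core consists of the paths $u,w_1,v$ and $u,w_2,v$. By default, odd rounds use $w_1$ and even rounds use $w_2$. Both agents have type I, and they hold $l_{-1}$ and $l_0$, respectively.

In a clause block, add $r_3',r_5'$, and $l_1',\dots,l_6'$. The delay of $l_i'$ is 3 for odd $i$ and 1 for even $i$. Delete $r_5$ from the list of $w_1$ and $r_3$ from the list of $w_2$. The literal objects are $r_3',r_5',l_4'$.

**Bowtie and dumbbell.** Let $h=1$ for the bowtie and $h=2$ for the dumbbell. The core is the path $u,w_1,c_h,\dots,c_1,w_2,v$ together with the edges $uc_h$ and $c_1v$. The default route is this path. Agent $w_1$ has type II and holds $l_{-h-1}$. Agent $w_2$ has type I and holds $l_0$. The list of $c_e$ is $L_{-e},R_1,L_{1-e},R_2,L_{2-e},\dots$.

In a clause block, add $l_1',l_2'$, and $r'_{2+e}$ for $1\le e\le h$. All delays remain $D$. In the list of $c_e$, replace the segment $L_1,R_{2+e},L_2$ by
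$$l_1,\ r'_{2+e},\ l_2,\ r_{2+e},\ l_1',\ l_2'.$$
The literal objects are $l_1',l_2',r_3'$.

**Exclusions.** If two clashing literal objects start in different arms, declare them *incompatible*. If they start in the same arm, append a new default block, and add a second object to its first outgoing set in the other arm. Declare one member of this set incompatible with the first literal object, and the other member incompatible with the second.

Each incompatible pair consists of objects from different arms and different blocks. We make it a conflict in the arm where the object from the later block starts. The earlier object lies in an incoming set whose index within its block is at most seven, so the required gap of two holds. No set $R_i$, $L_i$, or $O_i$ contains two literal objects. Hence any two sets have at most one conflict.

Finally, append one default block, which ends with round $K$. The question is whether $v$ can obtain $l_K$.

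### 5.2 Correctness of the Reduction

**Lemma 5.1.** If the formula is satisfiable, then $v$ can obtain $l_K$.

*Proof.* Choose one true literal from each clause. In the block of that clause, follow the row of Table 2 that uses the chosen literal object. Each row uses exactly one literal object. In each block added for a clash, choose a member of the two-element set that is compatible with the chosen literals. There are then no conflicts, so both arms can do their part by Lemma 4.1.

| Core | Primed objects used | Departures from the default routes |
|---|---|---|
| Square | $r_3'$ | round 4 uses $uv$ |
| | $l_2'$ | round 4 uses $uv$ |
| | $l_1',l_3',l_4'$ | round 3 uses $uv$ |
| Diamond | $r_5'$ | none |
| | $r_3',l_1',l_2',l_5',l_6'$ | rounds 3 to 6 use the other route |
| | $l_3',l_4',l_5',l_6'$ | rounds 5 and 6 use the other route |
| Bowtie, dumbbell | $r'_{2+e}$ for all $e$ | none |
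| | $l_2'$ | none |
| | $l_1'$ | round 2 skips $w_2$; round $h+3$ skips $w_1$ |

*Table 2: The three ways to execute a clause block.*

Each round shifts the other objects on its route one step toward $u$. Following these shifts in each row shows that every chosen object of $L_i$ reaches $u$ with its prescribed delay. At the end of the block, the core holds the same objects as under the default routes. In particular, $u$ and $v$ move up their lists.

A type I agent on the route of round $i$ receives an object of $R_i$ and then one of $L_i$. A type II agent on that route trades an object of $O_i$ for one of $R_i$, and then receives an object of a later set $O_j$. So only the modified parts of the lists need checking.

- In the first two rows for the square, $w_1$ successively holds $l_1,r_3',l_2,r_5$ and $l_1,r_3,l_2',r_5$, respectively. In the third row, $r_3$ avoids $w_1$.
- In the diamond, $r_3$ is only routed through $w_1$, and $r_5$ only through $w_2$.
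- In the last three rows, $c_e$ holds $l_1,r'_{2+e},l_2$, or $l_1,r_{2+e},l_2'$, or $l_2,r_{2+e},l_1'$, respectively, within the modified segment.

In every case the agent moves up its list. ∎

**Lemma 5.2.** If $v$ can obtain $l_K$, then the formula is satisfiable.

*Proof.* By Lemma 4.2, the gate at $v$ is used $K$ times, and one object from each of $R_0,\dots,R_{K-2}$ enters that arm. These objects, apart from the first, come from the arm at $u$. So the gate at $u$ is used at least $K-2$ times.

Call an object *active* if it leaves its arm, and consider any block except the last. Each of its sets $R_i$ and $L_i$ has exactly one active object, and the active objects of the $R_i$ enter the arm at $v$. The twelve sets $O_{i+D}$ have the same union as the twelve sets $L_i$, and one object from each of them enters the arm at $u$. Hence every active object of the block enters the opposite arm, and each $O_{i+D}$ has exactly one active object.

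By Lemma 4.2, no two active objects are incompatible. Therefore no two active literal objects clash. It remains to show that each clause block has an active literal object.

Suppose that some clause block has none. Inactive objects never reach the core. So the lists of $u$ and $v$ force $u$ to trade the active object of $R_i$ directly for that of $O_i$, and $v$ to trade the active object of $L_i$ directly for that of $R_i$.

*Square.* The objects $r_3,l_2,l_3$ are active, and the active object of $O_3$ is $l_1$. Agent $u$ gives up $r_3$ for $l_1$, whereas $v$ gives up $l_3$ for $r_3$. These are different swaps, so $r_3$ passes through $w_1$. Similarly, $v$ gives up $l_2$ for $r_2$, whereas $u$ gives up $r_5$ for $l_2$. So $u$ receives $l_2$ from $w_1$. Since $u$ holds $r_3$ before $r_5$, agent $w_1$ holds $r_3$ before $l_2$. This contradicts its list.

*Diamond.* The objects $r_3,r_5,l_4$ are active, so the active object of $O_5=\{l_3,l_4'\}$ is $l_3$. This object passes through one inner agent, who gives up $r_3$ for it and then receives $r_5$ for it. Neither inner agent accepts both $r_3$ and $r_5$.

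*Bowtie and dumbbell.* The objects $l_1$ and $l_2$ are active, and both pass through the cut vertex $c_1$. Since $r_3'$ is inactive, $c_1$ trades $l_1$ directly for $l_2$. But $l_2$ arrives from the side of $v$. So $l_1$ is sent to that side and can never reach $u$.

Each case is contradictory. The active literal objects therefore extend to a satisfying assignment. ∎

Lemmas 5.1 and 5.2 give the following theorem.

**Theorem 5.3.** Reachable Object is NP-complete on the subgraphs of each of the following families: squares, diamonds, bowties, and dumbbells.

## 6 The Remaining NP-Completeness Results

**Theorem 6.1.** Reachable Object is NP-complete on subgraphs of bicliques and on subgraphs of spiders.

*Proof.* By eliminating pure literals, we may assume that both literals of every variable occur. Order the occurrences by variable, keeping those of each literal consecutive.

*Biclique.* For each occurrence $o$ there are agents $p_o,q_o$, holding $a_o,b_o$. For each clause $j$ there is an agent $t_j$ holding $e_j$. An agent $c$ holds $s$ and is adjacent to all $p_o$ and $q_o$. An agent $c'$ holds $e_0$ and is adjacent to all $p_o$ and $t_j$.

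If $o'$ is the previous occurrence of the literal of $o$, let $A_o=\{a_{o'}\}$. If $o$ is the first occurrence of its literal, let $A_o$ contain the objects $a_{o'}$ for the last occurrences of the two literals of the preceding variable. For the first variable, use $\{s\}$ instead. Let $B_j$ be the set of objects $b_o$ with $o$ in clause $j$. The lists are as follows, where $o$ lies in clause $j$:
$$q_o:\ b_o,A_o\qquad p_o:\ a_o,b_o,e_{j-1}\qquad t_j:\ e_j,B_j\qquad c':\ e_0,B_1,e_1,\dots,B_m,e_m.$$
The list of $c$ is $s$, followed by $b_o,a_o$ for each $o$ in order. The question is whether $c'$ can obtain $e_m$.

Given a satisfying assignment, $c$ trades with $q_o$ and then $p_o$ for each true occurrence $o$ in order. This leaves $b_o$ at $p_o$. Then, for each clause $j$ in order, $c'$ trades with $p_o$ for a true occurrence $o$ in that clause, and then with $t_j$.

Conversely, $c$ can obtain $b_o$ only in return for a member of $A_o$, and $a_o$ only in return for $b_o$. So the occurrences $o$ for which $b_o$ leaves $q_o$ include at most one literal of each variable. Agent $c'$ can obtain $e_j$ only in return for a member of $B_j$, and such a member only in return for $e_{j-1}$. Hence these occurrences meet every clause.

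*Spider.* Delete $c'$ and attach the $t_j$ to $c$. Add a leaf at $c$ that holds $e_0$ and accepts the objects $a_o$ for the last occurrences of the two literals of the last variable. Give each $p_o$ a pendant neighbor with list $d_o,b_o$, and change the list of $p_o$ to $a_o,b_o,d_o,e_{j-1}$. Redefine $B_j$ using $d_o$ in place of $b_o$, and append $e_0,B_1,e_1,\dots,B_m,e_m$ to the list of $c$. The target agent is now $c$.

The same argument applies, because $d_o$ reaches $p_o$ only in return for $b_o$. ∎

## 7 The Dichotomy

The following lemma extends the algorithm of Gourvès et al. [5] for stars.

**Lemma 7.1.** For every fixed $k$, Reachable Object can be solved in polynomial time on connected graphs with at most $k$ non-leaf vertices.

*Proof.* Assume that $n\ge3$, so no two leaves are adjacent. A leaf swaps at most once. Let a state record the objects held by the non-leaf agents. A transition is either a swap between two of these agents or a swap with a leaf holding its initial object.

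Along any path of transitions, each agent improves strictly, so no leaf is used twice. Such paths therefore correspond exactly to swap sequences. We search the graph of at most $n^k$ states for a reachable transition that delivers the target. ∎

**Lemma 7.2.** For every $t$ there is a $k$ with the following property. Let $G$ be a connected graph that has none of the nine graphs with parameter $t$ in Table 1 as a topological minor. Then $G$ has at most $k$ non-leaf vertices or is a $k$-decorated track.

*Proof.* In this proof, "bounded" means bounded by a function of $t$.

*Case 1: $G$ has no path on $100t$ vertices.* Take a depth-first search tree, and let $C$ be the set of vertices that have children. Since there is no spider, each vertex has fewer than $t$ children in $C$. The depth is bounded, so $|C|$ is bounded.

Every edge of $G$ has an end in $C$, so each non-leaf vertex outside $C$ has two neighbors in $C$. Since there is no biclique, any two vertices have fewer than $t$ common neighbors. Thus the number of non-leaf vertices is bounded.

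*Case 2: $G$ has a path on $100t$ vertices.* By connectivity, every vertex is an end of a path with $t$ edges. Since there is no broom, all degrees are less than $2t$.

The number of vertices of degree at least three is bounded, by a standard spanning tree argument (compare [8]). If there were many, then many of them would be at pairwise distance at least three. Their stars would extend to a spanning tree with many branch vertices. A tree of bounded degree with enough branch vertices has a path through $t$ of them, and so contains a subdivided comb.

If $G$ has a cycle with at least $50t$ vertices, let $P$ be a longest cycle. Otherwise let $P$ be a longest path. Every vertex is at distance less than $t$ from $P$. Indeed, a path with $t$ edges leading away from $P$ would give a tripod or, if it starts near an end of $P$, a longer path. Each vertex of $P$ with a neighbor outside $P$ has degree at least three. It follows that the number of vertices outside $P$ is bounded.

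An *ear* is a path with distinct ends on $P$ that has no other vertex and no edge in $P$. Its *span* is a shortest subpath of $P$ between its ends $p$ and $q$.

Every span has fewer than $2t$ edges. Suppose otherwise. If $P$ continues for $t$ edges beyond one end of the span, say $p$, then there is a tripod at $p$. One leg leads away from the span, one follows the span, and one follows the ear to $q$ and then returns along the span. If $P$ continues for $t$ edges beyond neither end, then $P$ is a path and the ear closes a cycle with at least $98t$ vertices. This contradicts the choice of $P$.

Call an ear *central* if $P$ continues for $t$ edges beyond both ends of its span. If $P$ is a cycle, every ear is central. A central ear and its span form a cycle with two tails. If this cycle had at least four vertices, we would have a subdivided square or diamond. So it is a triangle. Since $P$ is longest, the ear must be a chord spanning two edges.

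There is at most one central ear. Suppose that $p_ip_{i+2}$ and $p_jp_{j+2}$ are two, with $i<j$. On a cycle, choose the numbering so that $j-i\le|P|/2$, which leaves room for both tails. We obtain a diamond if $j=i+1$, a bowtie if $j=i+2$, and a subdivided dumbbell otherwise.

If $P$ is a cycle, let $B$ be $P$ together with its chord, if any.

If $P$ is a path, every non-central ear has its span within the first $3t$ or the last $3t$ vertices. Delete $3t$ or $3t+1$ vertices from each end of $P$, so that neither new end is the middle vertex of the span of the central chord. No ear then jumps over either new end. Let $B$ be the remaining path, together with the chord if both of its ends remain.

In both cases $B$ is a track, and no path outside $B$ joins two distinct vertices of $B$. So $B$ is induced, and each component of $G-V(B)$ has one neighbor in $B$. Only boundedly many vertices lie outside $B$. ∎

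**Theorem 7.3.** Let $\mathcal C$ be a class of graphs closed under topological minors. If $\mathcal C$ contains every member of one of the nine families in Table 1, then Reachable Object on $\mathcal C$ is NP-complete. Otherwise, it can be solved in polynomial time.

*Proof.* The class is closed under subgraphs, so the first statement follows from Theorems 4.3, 5.3, and 6.1.

Each family is increasing under the subgraph relation. So if $\mathcal C$ contains no entire family, there is a $t$ such that it contains none of the nine graphs with parameter $t$. Apply Lemma 7.2 to the connected component of the target agent, and use Lemma 7.1 or Theorem 3.8. ∎

## 8 Comparison with the Agent-Moving Model

In the model of Li et al. [9], the vertices are objects, and two agents may swap if their objects are adjacent and both gain. Observations 2.1 and 2.2 and Lemma 3.1 still hold, with agents moving in place of objects.

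**Theorem 8.1.** In the agent-moving model, Reachable Object is NP-complete on stars with one subdivided edge.

*Proof.* Given a digraph with distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [4].

The network has a center $c$, a path $c,p,q$, and a leaf $\ell_y$ at $c$ for each vertex $y\notin\{s_1,s_2\}$. The agents are the vertices of the digraph and one more agent $z$. Agents $s_1$ and $s_2$ start at $c$ and $p$, and each other vertex $y$ starts at $\ell_y$. Three of the lists are
$$t_1:\ \ell_{t_1},c,p,q\qquad t_2:\ \ell_{t_2},c,p\qquad z:\ q,p,c.$$
Every other agent lists its initial object, then $c$ if that is different, and then the leaves of its out-neighbors. The question is whether $z$ can reach $c$.

Suppose that it can. Then $z$ first swaps with $t_1$, the only other agent who accepts $q$. It next swaps with $t_2$, the only remaining agent who prefers $p$ to $c$. So $t_1$ displaced $s_2$ when it entered $p$. The successive occupants of $c$ are therefore
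$$s_1,\dots,t_1,s_2,\dots,t_2,z.$$
They are distinct, and an agent who moves from $c$ to a leaf is replaced by an out-neighbor. This gives the two disjoint paths. Conversely, two such paths give a sequence of this form, in which $t_1$ swaps with $z$ as soon as it reaches $p$. ∎

**Theorem 8.2.** In the agent-moving model, Reachable Object can be solved in $n^{O(k)}$ time on generalized stars with $k$ branches, that is, on unions of $k$ paths with one common end.

*Proof.* Keep only the swaps at or below the one that delivers the target. If none of them involves the center, the problem lies on one branch, and the path algorithm of [9] solves it. So assume that some swap involves the center.

In every swap, one agent moves inward. Group the swaps by this agent, and call each group a walk. Perform first the walks that reach the center, in order of arrival, and then the others, in order of starting distance.

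This respects the dependency order. Two consecutive inward moves of an agent lie in one walk. An agent turns outward only at the center, where it is displaced by the next arrival. In two consecutive outward moves, its partners travel inward on the same branch, the first ahead of the second.

If any walks stop short of the center, their swaps form a sequence with a unique maximal swap. They therefore lie on one branch and form a sweep by Lemma 3.1. The last swap at the center is below a swap of this sweep, so the sweep includes the first vertex of the branch. Its walkers thus stop at distances $1,2,\dots$ from the center.

Consequently, each walker starts beyond the starting point of the previous walker on its branch. It pushes outward by one step all previously pushed agents on that branch and all unmoved agents that it passes. If it reaches the center, it also pushes the occupant of the center into its branch.

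As in the path algorithm of [9], we summarize the pushed agents of a branch by their *slack*: the number of further outward steps that all of them would accept. A state records:

- the agent at the center and the position of the target agent;
- for each branch, its slack and the starting point of its last walker;
- the branch of the final sweep and its number of walkers so far, once the sweep has begun.

The state determines which walks are possible next and which states they produce. There are $n^{O(k)}$ states, so a graph search solves the problem. ∎

In the object-moving model, the graphs of Theorem 8.1 are tractable by Lemma 7.1, while generalized stars with three branches are hard by Theorem 4.3. Unless P = NP, neither model is easier than the other on all networks.

## 9 Concluding Remarks

In the object-moving model, we have classified Reachable Object on all classes closed under topological minors. Unless P = NP, such a class is tractable exactly when there is a $k$ such that each of its connected graphs has at most $k$ non-leaf vertices or is a $k$-decorated track.

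Section 8 shows that the agent-moving model has a different boundary, which we have not determined. A natural next case there is the class of trees with four leaves. The corresponding classification for the reachability of an entire matching is open in both models. Finally, the exponents of our algorithms depend on $k$, and we do not know whether this dependence is necessary.
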